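# Texture-Independent Lower Bounds on Lepton Flavor Violation in Supersymmetric Models with Right-handed Neutrinos

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive lower bounds on lepton flavor violation in the supersymmetric seesaw model that hold for every complex neutrino Yukawa matrix, with cancellations allowed. The decays $\mu\to e\gamma$, $\tau\to e\gamma$ and $\tau\to\mu\gamma$ together bound the second Majorana mass $M_{\nu_2}$, however light the first one is. The condition is that $m_1M_{\nu_3}/M_{\nu_2}$, with $m_1$ the lightest neutrino mass, lies below about 4 meV, up to renormalization factors. For $m_1\to0$ we construct models which show that the bound and this threshold are optimal at leading order. For $m_1=0$ we also obtain a sum rule for the $\mu\to e$ amplitudes. For generic superparticle masses it gives a positive lower bound on ${\rm Br}(\mu\to3e)$, proportional to $(M_{\nu_1}M_{\nu_2})^2$ up to logarithms, even when $\mu\to e\gamma$ is tuned to zero. With the charged-lepton Yukawa couplings neglected in the loops, both bounds hold to all orders in the mass insertions and in the one-loop renormalization group logarithms.

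## 1 Introduction

In the minimal supersymmetric standard model with right-handed neutrinos (MSSMRN), the neutrino Yukawa couplings induce lepton flavor violating (LFV) slepton masses even if the soft terms are universal at the gravitational scale [1, 2]. Rare lepton decays therefore carry information on the seesaw scale.

Hisano and Nomura showed that the large-angle solar solution implies a large $\mu\to e\gamma$ rate [3]. For their light superparticle spectrum they excluded a second-generation Majorana mass above about $10^{13}$ GeV at $\tan\beta=30$. They assumed real couplings and a Majorana matrix that is diagonal in the basis of the Yukawa eigenstates. The large solar angle has since been established, and the limits are now [4, 5]

$$
{\rm Br}(\mu\to e\gamma)<1.5\times10^{-13},\quad
{\rm Br}(\tau\to e\gamma)<3.3\times10^{-8},\quad
{\rm Br}(\tau\to\mu\gamma)<4.2\times10^{-8}. \tag{1}
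$$

The assumption on the texture turned out to be essential. For given heavy and light masses the Yukawa matrix still contains an arbitrary complex orthogonal matrix, which can be chosen to cancel $\mu\to e\gamma$ [6]. If the heavy masses are also free, the neutrino data do not restrict the slepton mixing at all [7].

Later bounds have therefore used further input. Many rest on numerical studies of chosen textures or on leptogenesis [8]. Ibarra and Simonetto obtained ${\rm Br}(\mu\to e\gamma)\gtrsim C\,{\rm Br}(\tau\to\mu\gamma)\,{\rm Br}(\tau\to e\gamma)$ and, for hierarchical Yukawa eigenvalues, an upper bound on the lightest Majorana mass [9]. Both results assume that no cancellations occur. Closest to our work, Ibarra used the null vector of the slepton mixing matrix to reconstruct the model with two singlets from low-energy data at leading order [10]. He also discussed limits of the three-singlet model in which that procedure applies.

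In this article we keep three singlets and allow arbitrary cancellations. We obtain three results.

1. The three radiative decays bound $M_{\nu_2}$ under one explicit condition on the masses, Eq. (11). The lightest singlet need not decouple, and $m_1$ need not vanish.
2. For one massless neutrino and generic superparticle masses, no texture can cancel $\mu\to3e$, Eq. (21).
3. The full solution of the one-loop renormalization group equations (RGE's) lies between two multiples of the leading-logarithmic matrix, Eq. (5). The two bounds therefore survive resummation, although the leading-logarithmic approximation can be poor for individual rates [11].

In section 2 we describe the model and give the bounds. Section 3 extends the first of them to the SU(5) grand unified theory, and section 4 contains our conclusion. In Appendix A we prove the bound on $M_{\nu_2}$ and its optimality. The loop functions for $\mu\to3e$ are evaluated in Appendix B, and the RGE's are treated in Appendix C.

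## 2 Lepton Flavor Violation in the MSSMRN with an Arbitrary Texture

The superpotential of the lepton and Higgs sector is

$$
W=f_{\nu_{ij}}H_2\overline N_iL_j+f_{e_{ij}}H_1\overline E_iL_j+\tfrac12M_{ij}\overline N_i\overline N_j+\mu H_1H_2 . \tag{2}
$$

The matrices $f_\nu$ and $M$ are complex and arbitrary. We order the Majorana masses as $M_{\nu_1}\le M_{\nu_2}\le M_{\nu_3}<M_{\rm grav}/{\rm e}$, with $M_{\rm grav}=2.4\times10^{18}$ GeV. The flavor indices $1,2,3$ stand for $e,\mu,\tau$. At $M_{\rm grav}$ the scalar masses equal $m_0$ and the trilinear couplings are $a_0$ times the Yukawa couplings. The gaugino masses $M_{1,2}$ and $\mu$ are real.

We make the following approximations throughout.

- We use the one-loop RGE's and remove each singlet at its own mass.
- We drop the charged-lepton Yukawa couplings in the RGE's and in the one-loop amplitudes, except for the chirality flip of the dipole operator.
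- We drop the LFV part of the charged-lepton trilinear coupling, whose effect is not enhanced by $\tan\beta$ [3].

With $v_u=174\sin\beta$ GeV, define

$$
t_k=\frac1{8\pi^2}\log\frac{M_{\rm grav}}{M_{\nu_k}},\qquad
\Lambda_k=\frac{t_kM_{\nu_k}}{v_u^2}, \tag{3}
$$

so that $\Lambda_1\le\Lambda_2\le\Lambda_3$. Let the row vector $y_k$ be the Yukawa coupling of the $k$-th singlet at its threshold, multiplied by the wave-function factors given in Appendix C. At the superparticle scale

$$
m_\nu=v_u^2\sum_k\frac{y_k^\top y_k}{M_{\nu_k}},\qquad
m_{\tilde L}^2=\overline m^2-\Delta , \tag{4}
$$

where $\overline m^2$ is flavor independent. We show in Appendix C that

$$
\kappa_-{\cal H}\le\Delta\le\kappa_+{\cal H},\qquad
{\cal H}=\sum_kt_k\,y_k^\dagger y_k . \tag{5}
$$

Here $A\le B$ means that $B-A$ is positive semidefinite. The numbers $\kappa_\pm$ are given in Eq. (C.8), and we assume $\kappa_->0$. In the leading-logarithmic approximation both equal $\kappa=3m_0^2+a_0^2$.

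We write $U^\top m_\nu U={\rm diag}(m_1,m_2,m_3)$ with $m_1\le m_2\le m_3$, relabeling the states if the ordering is inverted. The column of the lightest neutrino is $u_i=U_{i1}$. Experimentally none of the $u_i$ vanishes.

Equation (5) allows the resummed result to be put in leading-logarithmic form. Let $Y_0$ have rows $\sqrt{t_k}\,y_k$, so that ${\cal H}=Y_0^\dagger Y_0$ and $m_\nu=Y_0^\top\Lambda^{-1}Y_0$. By Eq. (5), $\Delta$ vanishes on the kernel of $Y_0$, and $\Delta=Y_0^\dagger CY_0$ for some Hermitian $C$ with $\kappa_-\le C\le\kappa_+$.

Take the Takagi decomposition $C^{1/2}\Lambda(C^{1/2})^\top=O\hat\Lambda O^\top$, with $O$ unitary and $\hat\Lambda$ diagonal and increasing, and put $Y=O^\dagger C^{1/2}Y_0$. The product inequalities for singular values [12] give

$$
\Delta=Y^\dagger Y,\qquad m_\nu=Y^\top\hat\Lambda^{-1}Y,\qquad
\kappa_-\Lambda_k\le\hat\Lambda_k\le\kappa_+\Lambda_k . \tag{6}
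$$

As in Ref. [6], it follows that $YU=\hat\Lambda^{1/2}R\,{\rm diag}(\sqrt{m_a})$ with $R^\top R=1$. This remains true for $m_1=0$. In that case $\det Y=0$, so $Yu=0$, and the first column of $R$ is the cross product of the other two.

Split $\hat\Lambda^{1/2}R=(n,Z)$ into a column $n$ and a $3\times2$ matrix $Z$. Then

$$
YU=\left(\sqrt{m_1}\,n,\ Z\,{\rm diag}(\sqrt{m_2},\sqrt{m_3})\right),\qquad
\hat\Lambda=nn^\top+ZZ^\top . \tag{7}
$$

### 2.1 The Radiative Decays and the Second Majorana Mass

The neutrino data define three points of $\mathbb C^2$, one for each flavor,

$$
{\bf x}_i=\frac1{u_i}\left(\frac{U_{i2}}{\sqrt{m_2}},\ \frac{U_{i3}}{\sqrt{m_3}}\right). \tag{8}
$$

Let $r$ be the radius of the smallest ball containing them, and set

$$
m_*=\frac1{r^2},\qquad \epsilon=\frac{m_1}{m_*},\qquad
q=\frac{\kappa_+\Lambda_3}{\kappa_-\Lambda_2}. \tag{9}
$$

Suppose that $|(m^2_{\tilde L})_{ij}|\le b_{ij}$ for $i<j$. We define ${\cal B}[b]$ by

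$$
\begin{aligned}
\sqrt{{\cal B}[b]}&=\sqrt\lambda+2\sqrt{|u_1u_2|\,b_{12}/m_*},\\
\lambda&=\text{largest eigenvalue of }\sum_{i=1,2}|u_iu_3|\,b_{i3}\,({\bf x}_i-{\bf x}_3)^\dagger({\bf x}_i-{\bf x}_3).
\end{aligned} \tag{10}
$$

Neither $m_*$ nor ${\cal B}$ depends on the Majorana phases. Our first result is that, **for every Yukawa texture and every $M_{\nu_1}$,**

$$
\boxed{\ \kappa_-\Lambda_2\left[1-2\epsilon-\sqrt{\epsilon(1+q)}\right]^2\le{\cal B}[b]\ } \tag{11}
$$

**provided that the square bracket is positive.** For $m_1=0$ the bracket equals one, whatever $M_{\nu_3}$ is.

The proof is in Appendix A. The reason for the bound is that a very light neutrino forces $\Delta$ nearly to annihilate $u$, unless one singlet is much heavier than the other two. Since $u$ contains all three flavors, such a matrix cannot be both large and diagonal.

Appendix A also shows that Eq. (11) is optimal in two respects. Both statements refer to the leading-logarithmic approximation and a suitable Majorana phase.

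- **The size of the bound.** For $m_1=0$, $b_{12}=0$ and any $b_{13},b_{23}>0$, there is a model in which Eq. (11) is an equality. In this limit $\lambda$ reproduces the heavier mass of the two-singlet reconstruction [10], maximized over the Majorana phase.
- **The threshold.** For $m_1\to0$ the condition on the bracket becomes $\epsilon q<1$. Let $\ell$ be the longest side of the triangle ${\bf x}_1{\bf x}_2{\bf x}_3$. For any limiting value of $\epsilon q$ above $4r^2/\ell^2$ there are models with diagonal $m^2_{\tilde L}$ and arbitrary $\Lambda_2$. The ratio $4r^2/\ell^2$ equals one unless the triangle is acute, and it never exceeds $4/3$.

As a representative input with normal ordering we take $\sin^2\theta_{12}=0.308$, $\sin^2\theta_{13}=0.022$, $\theta_{23}=\pi/4$, $\delta=\pi$, $m_2=8.7$ meV and $m_3=50$ meV. In units of ${\rm meV}^{-1/2}$,

$$
{\bf x}_1=(0.226,-0.025),\qquad {\bf x}_2=(-0.718,-0.324),\qquad {\bf x}_3=(-0.375,0.206).
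$$

This triangle is obtuse, so the threshold is exact as $m_1\to0$. We find

$$
m_*=4.1\ {\rm meV},\qquad
\lambda\le\frac{b_{13}}{6.1\ {\rm meV}}+\frac{b_{23}}{17\ {\rm meV}} . \tag{12}
$$

The bound applies for $q\lesssim36$ if $m_1=0.1$ meV, and for $q\lesssim400$ if $m_1=0.01$ meV. The same angles give $m_*\simeq4$ meV for the inverted ordering.

Next we pass to the branching ratios. The dipole amplitude for $e_i\to e_j\gamma$ is $m_{e_i}$ times a matrix element of a real function $F$ of $m^2_{\tilde L}$ [2, 3]. Hence

$$
\rho_{ji}\equiv\left[\frac{{\rm Br}(e_i\to e_j\gamma)}{{\rm Br}(e_i\to e_j\nu\bar\nu)}\right]^{1/2}
={\cal N}\,\big|F(m^2_{\tilde L})_{ji}\big|,\qquad
{\cal N}=\frac{\sqrt{48\pi^3\alpha}}{G_F}. \tag{13}
$$

Assume $0<F'_-\le|F'(s)|\le F'_+$ for $s$ between the smallest eigenvalue of $m^2_{\tilde L}$ and $\overline m^2$. This excludes only the spectra for which the chargino and neutralino loops cancel somewhere in that interval. With the appropriate sign, the matrix $X=\pm[F(\overline m^2-\Delta)-F(\overline m^2)]$ obeys

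$$
F'_-\Delta\le X\le F'_+\Delta ,
$$

by the mean value theorem applied to each eigenvalue. Thus $X$ satisfies Eq. (5) with $\kappa_\pm$ replaced by $\kappa_\pm F'_\pm$. The proof of Eq. (11) uses no other property of $\Delta$. To all orders in the mass insertions we therefore have

$$
{\cal N}F'_-\kappa_-\Lambda_2\left[1-2\epsilon-\sqrt{\epsilon\,(1+qF'_+/F'_-)}\right]^2\le{\cal B}[\rho], \tag{14}
$$

again when the bracket is positive.

The limits (1) give $\rho_{12}<3.9\times10^{-7}$, $\rho_{13}<4.3\times10^{-4}$ and $\rho_{23}<4.9\times10^{-4}$. For our input this means ${\cal B}[\rho]<7.8\times10^{-5}\ {\rm meV}^{-1}$. The models of Appendix A reach $7.2\times10^{-5}\ {\rm meV}^{-1}$. At leading order and $m_1=0$, the bound is thus within 8% of the best that these data allow.

For illustration, let all superparticle masses equal $m$. The formulas of Ref. [3] then give $|F'|=(\alpha_2+\frac54\alpha_Y)\tan\beta/(60\pi m^4)$ at large $\tan\beta$. At leading order and $m_1=0$,

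$$
M_{\nu_2}\log\frac{M_{\rm grav}}{M_{\nu_2}}\lesssim3\times10^{16}\ {\rm GeV}
\left(\frac{30}{\tan\beta}\right)\left(\frac m{1\ {\rm TeV}}\right)^2\left(\frac{3m^2}\kappa\right). \tag{15}
$$

For $m=700$ GeV, $\tan\beta=50$ and $\kappa=3m^2$ this is $M_{\nu_2}\lesssim1\times10^{15}$ GeV. It is much weaker than the bound from $\mu\to e\gamma$ for a typical texture. Since it is nearly attained, any substantially stronger bound from these three decays needs a further assumption.

### 2.2 The Branching Ratio of $\mu\to3e$

Although $\mu\to e\gamma$ can be cancelled, the decay $\mu\to3e$ involves three amplitudes, which weight the single and double mass insertions differently. The usefulness of $\mu\to3e$ when the dipole is suppressed was noted in Ref. [13] for right-handed slepton mixing.

In the notation of Ref. [2] the amplitudes are

$$
F=A_2^R,\qquad G_L=A_1^L+\tfrac12B_1^L+F_{LL},\qquad G_R=A_1^L+B_2^L+F_{LR}.
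$$

Here $A_1^L$ is the photon penguin, $B^L_{1,2}$ are the boxes, and $F_{LL},F_{LR}$ are the $Z$ penguins. Each amplitude is the $(1,2)$ element of a real function of $m_{\tilde L}^2$. In the box with two left-handed slepton lines, this function includes an average over the mass of the flavor-conserving line. Completing the squares in the known rate [2, 14] gives

$$
\begin{aligned}
{\rm Br}(\mu\to3e)&=\frac{6\pi^2\alpha^2}{G_F^2}\,\big|{\bf a}(m^2_{\tilde L})_{12}\big|^2,\\
{\bf a}&=\left(\sqrt{\tfrac23}\,(G_L-2F),\ \sqrt{\tfrac13}\,(G_R-2F),\ \sqrt{K-4}\,F\right),
\end{aligned} \tag{16}
$$

where $K=\frac83\left[\log(m_\mu^2/m_e^2)-\frac{11}4\right]=21.1$.

Let $d_1\le d_2\le d_3$ be the eigenvalues of $\Delta$, and put $s_k=\overline m^2-d_k$. We denote divided differences by square brackets; their use for mass insertions goes back to Refs. [3, 15]. Newton interpolation at the points $s_2,s_3,s_1$ gives exactly

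$$
{\bf a}(m^2_{\tilde L})_{12}=-{\bf a}[s_2,s_3]\,\Delta_{12}+{\bf a}[s_1,s_2,s_3]\,P, \tag{17}
$$

$$
P=\big[(\Delta-d_2)(\Delta-d_3)\big]_{12}=\Delta_{13}\Delta_{32}+(d_1-\Delta_{33})\Delta_{12}. \tag{18}
$$

Now let $m_1=0$. This includes the two-singlet model, for which $y_3=0$. Then $\Delta u=0$, so $d_1=0$ and $(\Delta-d_2)(\Delta-d_3)=d_2d_3\,uu^\dagger$. Equation (7) gives $d_2d_3=m_2m_3\det Z^\dagger Z$.

Write $Z=T(Z^\dagger Z)^{1/2}$ with $T^\dagger T=1$. From $Z^\top\hat\Lambda^{-1}Z=1$ we obtain

$$
1=\det(Z^\dagger Z)\,\big|\det(T^\top\hat\Lambda^{-1}T)\big|\le\frac{\det Z^\dagger Z}{\hat\Lambda_1\hat\Lambda_2}.
$$

We arrive at the sum rule

$$
P=\Delta_{13}\Delta_{32}-\Delta_{12}\Delta_{33}=d_2d_3\,u_1u_2^*,\qquad
d_2d_3\ge\kappa_-^2\Lambda_1\Lambda_2\,m_2m_3 . \tag{19}
$$

For two singlets in the leading-logarithmic approximation the inequality is an equality, and $P$ does not depend on the texture at all. For normal ordering $|u_1u_2|\simeq\frac12\sin2\theta_{12}\cos\theta_{23}$, up to terms of order $\theta_{13}$. The large solar angle thus forbids the single and double insertions to be small together.

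Whatever the value of $\Delta_{12}$, the first term of Eq. (17) cannot cancel the component of the second term orthogonal to it. With

$$
\Omega=\frac{\big|{\bf a}[s_2,s_3]\times{\bf a}[s_1,s_2,s_3]\big|}{\big|{\bf a}[s_2,s_3]\big|}, \tag{20}
$$

our second result is that, **for $m_1=0$ and every Yukawa texture,**

$$
\boxed{\ {\rm Br}(\mu\to3e)\ge\frac{6\pi^2\alpha^2}{G_F^2}\,\Omega^2
\left(\kappa_-^2\,\Lambda_1\Lambda_2\,m_2m_3\,|U_{e1}U_{\mu1}|\right)^2 .\ } \tag{21}
$$

The factor $\Omega$ is built from low-energy loop functions. For small slepton splittings it tends to the flavor-independent value $|{\bf a}'\times{\bf a}''|/(2|{\bf a}'|)$. In Appendix B we show that this value is nonzero outside a set of measure zero in the space of superparticle masses and $\tan\beta$. For large $\tan\beta$, with the gauginos and Higgsinos well below the slepton mass $m$, we find

$$
{\rm Br}(\mu\to3e)\gtrsim2.7\times10^{-13}\left(\frac{1\ {\rm TeV}}m\right)^4\left(\frac{|P|}{m^4}\right)^2 . \tag{22}
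$$

For $m=1$ TeV, $\kappa=3m^2$ and $M_{\nu_1}=M_{\nu_2}=10^{14}\ (10^{15})$ GeV, the right-hand side is $8\times10^{-21}\ (3\times10^{-17})$ at leading order.

The coefficient in Eq. (21) cannot be increased. To see this, consider two singlets in the leading-logarithmic approximation. Then $\Delta=\kappa\sum_k\Lambda_k\,\phi_k^\dagger\phi_k$, where

$$
(\phi_2)_i=\sqrt{m_2}\,U_{i2}^*\cos\theta+\sqrt{m_3}\,U_{i3}^*\sin\theta,\qquad
\phi_1=\frac{d\phi_2}{d\theta},
$$

and $\theta$ is complex. Since $(m_\nu)_{11}\ne0$ for $m_1=0$, the component $(\phi_2)_1$ has a simple zero in $\theta$. At this zero $(\phi_2)_2\ne0$, because $\phi_2\neq0$, $\phi_2u=0$ and $u_3\ne0$.

For a sufficiently small fixed $\Lambda_1/\Lambda_2$, the inverse function theorem then shows that $\Delta_{12}$ covers a disc around the origin with radius proportional to $\Lambda_2$. The value of $\Delta_{12}$ that minimizes Eq. (17) is of second order in $\Lambda_2$. It therefore lies in this disc at weak coupling, and Eq. (21) is asymptotically attained.

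Finally, the impossibility of a cancellation does not require $m_1$ to vanish exactly. Let $Y_i$ be the $i$-th column of $Y$, and put $\ell_i^2=|\Delta_{12}|^2+|\Delta_{i3}|^2$ for $i=1,2$. Equations (6) and (7) give

$$
|(\Delta u)_i|^2=m_1|Y_i^\dagger n|^2\le m_1\hat\Lambda_3\Delta_{ii}+\frac{m_1}{m_2}\left(\Delta_{ii}^2+\ell_i^2\right),\qquad
\Delta_{ii}\ge\hat\Lambda_1|(m_\nu)_{ii}| .
$$

Combining these with $|(\Delta u)_i|\ge|u_i|\Delta_{ii}-\ell_i$, we obtain

$$
2\ell_i\ge(|u_i|-\zeta_i)\,\kappa_-\Lambda_1|(m_\nu)_{ii}|,\qquad
\zeta_i^2=\frac{m_1}{m_2}+\frac{m_1\,\kappa_+\Lambda_3}{|(m_\nu)_{ii}|\,\kappa_-\Lambda_1}. \tag{23}
$$

If $\zeta_i<|u_i|$ for $i=1,2$, then $\Delta_{12}=0$ implies $P=\Delta_{13}\Delta_{32}\ne0$. For $\Omega\ne0$ the rate is a positive definite form in $\Delta_{12}$ and $P$, so it is again nonzero for every texture.

## 3 Lepton Flavor Violation in the SU(5) Model with an Arbitrary Texture

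In the supersymmetric SU(5) model with right-handed neutrinos [3], the singlets couple to a full ${\bf 5}^*$ multiplet above the unification scale. This changes only a group factor in the RGE's, and Appendix C treats both models together. We take the Majorana masses below the unification scale and neglect the down-type Yukawa couplings in the running. Equations (5), (11) and (19) then hold unchanged.

The relation to the rates is modified, because the top Yukawa coupling also mixes the right-handed sleptons. We work here to first order in $\Delta$ and drop terms proportional to the masses of leptons lighter than the decaying one. In the notation of Ref. [3], the amplitudes with a left-handed final lepton have the form

$$
A_L^{(\tau j)}=m_\tau c_\tau\,\Delta_{3j},\qquad
A_L^{(\mu e)}=m_\mu c_\mu\,(\Delta_{21}+\xi\,\Delta_{31}). \tag{24}
$$

The loop factors $c_\tau$, $c_\mu$ and $\xi$ do not depend on $\Delta$. The term with $\xi\propto(m_\tau/m_\mu)(m^2_{\tilde e})_{23}$ is the bino diagram with the chirality flip on the stau line.

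The other helicity amplitude adds incoherently and can only increase the rate. Equation (11) therefore applies with

$$
b_{j3}=\frac{\rho_{j3}}{{\cal N}|c_\tau|},\qquad
b_{12}=\frac{\rho_{12}}{{\cal N}|c_\mu|}+|\xi|\,b_{13}. \tag{25}
$$

This holds for all values of the unification-scale phases, and the Majorana masses need not be equal. We do not claim Eq. (21) for this model, since the term with $\xi$ is not of the form (17).

## 4 Conclusion

We have asked how much lepton flavor violation remains in the supersymmetric seesaw model when every cancellation in the Yukawa matrix is allowed.

The three radiative decays bound $M_{\nu_2}$ through Eq. (14), with no condition on $M_{\nu_1}$. For a very light neutrino, the bound and its range of validity are optimal at leading order in the sense of section 2.1. When one neutrino is massless, the sum rule (19) fixes a combination of the single and double mass insertions. For generic superparticle masses, $\mu\to3e$ then cannot be tuned away. Equation (5) extends both results beyond the leading logarithm.

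The results have three limitations. They require a hierarchical light spectrum, with $m_1$ below about 0.8 meV for Eq. (11). They omit the corrections from the tau Yukawa coupling. For TeV sleptons they are also numerically modest: present data exclude only $M_{\nu_2}$ above $10^{15}$ GeV or more, and the guaranteed $\mu\to3e$ rate is far below the present limit. The saturating models show that this weakness cannot be removed without restricting the texture.

## Appendix A: Proof and Optimality of the Bound on $M_{\nu_2}$

### A.1 An Inequality for Three Vectors

Let $g_1,g_2,g_3$ be complex vectors with $|g_i^\dagger g_j|\le\beta_{ij}$ for $i<j$, and let $\varphi_i$ be complex numbers with $|\varphi_i|\le r$. We show that

$$
\Big|\sum_i\varphi_ig_i\Big|\le
\Big(\sum_{i=1,2}\beta_{i3}|\varphi_i-\varphi_3|^2\Big)^{1/2}
+r\Big(\Big|\sum_ig_i\Big|^2+4\beta_{12}\Big)^{1/2}. \tag{A.1}
$$

First suppose $\beta_{12}=0$. Decompose $g_3=p_0+p_1+p_2$, where $p_1$ and $p_2$ are the projections of $g_3$ on $g_1$ and $g_2$. For $i=1,2$ we have $|g_i||p_i|\le\beta_{i3}$. The shorter of $g_i$ and $p_i$, which we call $h_i$, therefore has $|h_i|^2\le\beta_{i3}$. Moreover,

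$$
\varphi_ig_i+\varphi_3p_i=\psi_i\,(g_i+p_i)\pm(\varphi_i-\varphi_3)\,h_i ,
$$

with $\psi_i=\varphi_3$ if $h_i=g_i$, and $\psi_i=\varphi_i$ if $h_i=p_i$. Hence

$$
\sum_i\varphi_ig_i=\Big[\varphi_3p_0+\sum_{i=1,2}\psi_i(g_i+p_i)\Big]
+\Big[\sum_{i=1,2}\pm(\varphi_i-\varphi_3)h_i\Big].
$$

Within each bracket the terms are mutually orthogonal. The first bracket has length at most $r|\sum_ig_i|$. The second has length at most the first term on the right of Eq. (A.1). This proves the case $\beta_{12}=0$.

In general, append one more component $\alpha_i$ to each $g_i$, with $\alpha_1^*\alpha_2=-g_1^\dagger g_2$, $|\alpha_1|=|\alpha_2|$ and $\alpha_3=0$. The first two vectors become orthogonal, and their products with the third are unchanged. The left side of Eq. (A.1) does not decrease, while $|\sum_ig_i|^2$ increases by at most $4\beta_{12}$. The general case follows.

### A.2 Proof of Eq. (11)

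Put $g_i=u_iY_i$, so that we may take $\beta_{ij}=|u_iu_j|b_{ij}$. By Eqs. (7) and (8),

$$
\sum_ig_i=\sqrt{m_1}\,n,\qquad \sum_ig_i\,{\bf x}_i=Z . \tag{A.2}
$$

Let ${\bf c}$ be the center of the smallest ball containing the ${\bf x}_i$. Unitarity gives $\sum_i|u_i|^2{\bf x}_i=0$, so the origin lies in this ball. The row vector $\gamma=\sqrt{m_1}\,{\bf c}$ therefore satisfies $|\gamma|^2\le\epsilon$. Define

$$
Z'=\sum_ig_i({\bf x}_i-{\bf c})=Z-n\gamma .
$$

Apply Eq. (A.1) with $\varphi_i=({\bf x}_i-{\bf c})\,{\bf e}$ and maximize over unit columns ${\bf e}\in\mathbb C^2$. For the operator norm this gives

$$
\|Z'\|\le\sqrt{\cal B}+\sqrt\epsilon\,|n| . \tag{A.3}
$$

It remains to bound $\hat\Lambda_2$ and $|n|$ in terms of $\|Z'\|$. Completing the square in Eq. (7),

$$
\hat\Lambda=\sigma\,ww^\top+Z'\Big(1-\frac{\gamma^\top\gamma}\sigma\Big)Z'^\top,\qquad
\sigma=1+\gamma\gamma^\top,\qquad w=n+\frac{Z'\gamma^\top}\sigma . \tag{A.4}
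$$

The hypothesis of Eq. (11) implies $\epsilon<1/2$. We have $|\sigma|\ge1-\epsilon$, and the second term of $\hat\Lambda$ has norm at most $\|Z'\|^2/(1-\epsilon)$. The first term has rank one, so Weyl's inequality [12] gives

$$
\hat\Lambda_2\le\frac{\|Z'\|^2}{1-\epsilon}. \tag{A.5}
$$

By Eq. (6), $\hat\Lambda_3\le q\hat\Lambda_2$. Taking norms in Eq. (A.4) we find

$$
|\sigma||w|^2\le\hat\Lambda_3+\frac{\|Z'\|^2}{1-\epsilon}\le\frac{(1+q)\|Z'\|^2}{1-\epsilon},
$$

and therefore

$$
|n|\le\frac{\sqrt{1+q}+\sqrt\epsilon}{1-\epsilon}\,\|Z'\| .
$$

Inserting this in Eq. (A.3) and using Eq. (A.5),

$$
\sqrt{\cal B}\ge\frac{1-2\epsilon-\sqrt{\epsilon(1+q)}}{1-\epsilon}\,\|Z'\|
\ge\left[1-2\epsilon-\sqrt{\epsilon(1+q)}\right]\sqrt{\hat\Lambda_2}.
$$

Since $\hat\Lambda_2\ge\kappa_-\Lambda_2$, this proves Eq. (11).

### A.3 Optimality

In the leading-logarithmic approximation any invertible matrix $(n,Z)$ defines a model with the required $m_\nu$. The matrix $Y$ is given by Eq. (7), and the $\kappa\Lambda_k$ are the singular values of $nn^\top+ZZ^\top$.

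We use the following fact twice. If $Z^\dagger Z$ is real, then $Z=TZ_0$ with $T^\dagger T=1$ and $Z_0$ real symmetric. The nonzero singular values of $ZZ^\top=TZ_0^2T^\top$ are then the eigenvalues of $Z^\dagger Z$. At fixed $g_i$, the relative Majorana phase of the two heavier neutrinos rotates the off-diagonal element of $Z^\dagger Z$, so this element can always be made real.

*The size of the bound.* Let $m_1=0$. Choose $g_1\perp g_2$ with $|g_i|^2=|u_iu_3|b_{i3}$, and put $g_3=-g_1-g_2$. Then $\Delta_{12}=0$ and $|\Delta_{i3}|=b_{i3}$, and $Z^\dagger Z$ is the matrix in Eq. (10). Choose the phase so that it is real, and take $n$ orthogonal to the columns of $Z$ with $|n|^2\ge\lambda$. The middle singular value is then $\kappa\Lambda_2=\lambda={\cal B}$.

*The threshold.* Let $m_1>0$. Choose mutually orthogonal $g_i$ with $|g_i|^2=\eta\pi_i$, where $\pi_i>0$ and $\sum_i\pi_i=1$. Then $\Delta$ is diagonal. Define $n$ and $Z$ by Eq. (A.2), and put

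$$
\bar{\bf x}=\sum_i\pi_i{\bf x}_i,\qquad Z''=\sum_ig_i({\bf x}_i-\bar{\bf x}).
$$

The columns of $Z''$ are orthogonal to $n$. We choose the phase so that $Z''^\dagger Z''$ is real, and let $m_1\to0$ at fixed $g_i$.

The largest singular value is $\kappa\Lambda_3=\eta/m_1+O(1)$. The matrix $(n,Z)$ equals $(n,Z'')$ times a triangular matrix that tends to the identity. The first row of $(n,Z'')^{-1}$ tends to zero, and its other rows form the pseudoinverse of $Z''$. Applying this to $(nn^\top+ZZ^\top)^{-1}$, we see that $\kappa\Lambda_1$ and $\kappa\Lambda_2$ tend to the eigenvalues of

$$
Z''^\dagger Z''=\eta\sum_i\pi_i({\bf x}_i-\bar{\bf x})^\dagger({\bf x}_i-\bar{\bf x}).
$$

The larger eigenvalue tends to $\eta\ell^2/4$ when the weights concentrate equally on the ends of the longest side. It tends to zero when they concentrate on one point. By continuity, the limit of $\epsilon q$ takes every value above $4r^2/\ell^2$, while $\eta$ is arbitrary.

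A triangle that is not acute has $r=\ell/2$. An acute triangle has $r=\ell/(2\sin\vartheta)\le\ell/\sqrt3$, where $\vartheta\ge\pi/3$ is its largest angle. This gives the range of $4r^2/\ell^2$ stated in section 2.1.

## Appendix B: Loop Functions for $\mu\to3e$

We evaluate $\Omega$ at vanishing slepton splitting. With $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$, the $Z$ penguin enters $G_L$ and $G_R$ in the ratio $(s_W^2-\frac12):s_W^2$. It therefore drops out of

$$
G=2s_W^2\,G_L+(1-2s_W^2)\,G_R .
$$

Put $\chi=G'/F'$, evaluated at the slepton mass, and

$$
{\bf k}=\left(\sqrt6\,s_W^2,\ \sqrt3\,(1-2s_W^2),\ \frac{2-\chi}{\sqrt{K-4}}\right).
$$

Then ${\bf k}\cdot{\bf a}=G-\chi F$ and ${\bf k}\cdot{\bf a}'=0$. Consequently

$$
\Omega\ge\frac{|G''-\chi F''|}{2|{\bf k}|}. \tag{B.1}
$$

We first take $\tan\beta$ large. Only $F$ is enhanced, so $\chi\to0$ and $|{\bf k}|^2\to1.42$ for $s_W^2=0.231$. We then take $m_Z\ll M_1,M_2,|\mu|\ll m,m_{\tilde e_R}$. The enhanced part of the dipole becomes [3]

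$$
F(s)\propto\frac{\tan\beta}s\,\frac{M_2\,\mu}{\mu^2-M_2^2}\log\frac{\mu^2}{M_2^2}.
$$

Hence $F''/F'=-2/s$, and $G''-\chi F''=(sG)''/s$.

In the same limit the formulas of Ref. [2] reduce to

$$
\begin{aligned}
A_1^L&=\frac{\alpha_2}{12\pi}\,\frac{\log s+{\rm const}}s,\\
\tfrac12e^2B_1^L&=-\frac{g_2^4}{64\pi^2}\Big(1+\frac1{4c_W^4}\Big)J(s,m^2),\\
e^2B_2^L&=\frac{g_Y^4}{64\pi^2}\,J(s,m^2_{\tilde e_R}),
\end{aligned}
\qquad J(s,s')=\frac{\log(s/s')}{s-s'} . \tag{B.2}
$$

It follows that

$$
sG=\frac{\alpha_2}{4\pi}\left[\tfrac13\log s-k_L\,sJ(s,m^2)+k_R\,sJ(s,m^2_{\tilde e_R})\right]+{\rm const},
$$

where

$$
k_L=\frac12\Big(1+\frac1{4c_W^4}\Big)=0.71,\qquad
k_R=\frac{s_W^2(1-2s_W^2)}{4c_W^4}=0.05 .
$$

At $s=m^2$ the second derivatives of $\frac13\log s$ and of $sJ(s,m^2)$ both equal $-1/(3m^4)$. The function

$$
sJ(s,s')=\int_0^\infty\frac{s\,dy}{(y+s)(y+s')}
$$

is concave in $s$, so the $k_R$ term has the sign of the photon term. For any ratio $m_{\tilde e_R}/m$ we obtain in this limit

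$$
\Omega\ge\frac{1-k_L}{|{\bf k}|}\,\frac{\alpha_2}{24\pi m^6}\simeq\frac{1.1\times10^{-4}}{m^6}, \tag{B.3}
$$

which gives Eq. (22).

For fixed signs of the mass parameters, ${\bf a}'\times{\bf a}''$ is real analytic in the superparticle masses and $\tan\beta$. By Eq. (B.3) it does not vanish identically. Its zeros therefore form a set of measure zero.

## Appendix C: Renormalization Group Equations

Let $t=\log(M_{\rm grav}/Q)/(8\pi^2)$ at the scale $Q$, and let a dot denote $d/dt$. We write $f$ and $A$ for the neutrino Yukawa and trilinear matrices of the active singlets. Without the charged-lepton couplings, the RGE's of Ref. [3] read

$$
\begin{aligned}
\dot f&=-\tfrac12hf-\tfrac{N+1}2ff^\dagger f,\\
\dot A&=-\tfrac12hA-h_Af-\tfrac{N+2}2ff^\dagger A-\tfrac{2N+1}2Af^\dagger f,\\
\dot\Delta&=-\tfrac12\{\Delta,f^\dagger f\}+f^\dagger Sf+A^\dagger A .
\end{aligned} \tag{C.1}
$$

Here $N=2$, except above the unification scale in the SU(5) model, where $N=5$. The scalar functions $h$ and $h_A$ collect the traces and the gauge terms. The function $\overline m^2(t)$ obeys the slepton RGE without Yukawa terms, and

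$$
S=m^2_{\tilde\nu}+\tilde m^2_{h2}+\overline m^2
$$

is built from it and from the soft masses of the singlets and of $H_2$. At $t=t_k$ we rotate to the singlet mass basis and delete the entries of the $k$-th singlet.

The coefficient $C_5$ of the neutrino mass operator obeys [16]

$$
\dot C_5=-hC_5-\tfrac12(f^\dagger f)^\top C_5-\tfrac12C_5f^\dagger f . \tag{C.2}
$$

At $t_k$ it increases by $f_k^\top f_k/M_{\nu_k}$, where $f_k$ is the deleted row.

Let $t_S$ correspond to the superparticle scale, and define

$$
\dot V=\tfrac12f^\dagger fV,\quad V(t_S)=1,\qquad
z(t)=\exp\int_t^{t_S}h\,dt',\qquad
\hat f=\frac{fV}{\sqrt z},\quad \hat A=\frac{AV}{\sqrt z}.
$$

Then $V^\top C_5V/z$ is constant between thresholds. This gives the first part of Eq. (4) with $y_k=\hat f_k(t_k)$. The same $V$ removes the anticommutator in Eq. (C.1), so that

$$
\Delta(t_S)=\int_0^{t_1}z\left(\hat f^\dagger S\hat f+\hat A^\dagger\hat A\right)dt . \tag{C.3}
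$$

We first bound the Yukawa term. From $\dot{\hat f}=-\frac N2ff^\dagger\hat f$,

$$
-N\|f\|^2\,\hat f^\dagger\hat f\le\frac d{dt}(\hat f^\dagger\hat f)\le0 .
$$

At $t_k$ the matrix $\hat f^\dagger\hat f$ drops by $y_k^\dagger y_k$, and after $t_1$ it vanishes. With $x=\int_0^{t_1}N\|f\|^2dt$, it follows that

$$
\sum_{t_k>t}y_k^\dagger y_k\le\hat f^\dagger\hat f(t)\le{\rm e}^x\sum_{t_k>t}y_k^\dagger y_k . \tag{C.4}
$$

Integration over $t$ gives

$$
{\cal H}\le\int_0^{t_1}\hat f^\dagger\hat f\,dt\le{\rm e}^x\,{\cal H}. \tag{C.5}
$$

For the trilinear term, let $\dot a=-h_A$ with $a(0)=a_0$, and put $E=\hat A-a\hat f$. Then $E(0)=0$ and

$$
\dot E=-\tfrac{N+2}2ff^\dagger E-(af+NA)f^\dagger\hat f . \tag{C.6}
$$

For any fixed flavor vector $\psi$, neither the first term of Eq. (C.6) nor the deletion of a row increases $|E\psi|$. Hence

$$
|E(t)\psi|\le\int_0^t\|(af+NA)f^\dagger\|\,|\hat f\psi|\,dt' .
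$$

The Cauchy–Schwarz inequality then gives

$$
\int_0^{t_1}|E\psi|^2dt\le\delta_A^2\int_0^{t_1}|\hat f\psi|^2dt,\qquad
\delta_A^2=t_1\int_0^{t_1}\|(af+NA)f^\dagger\|^2dt . \tag{C.7}
$$

Let $z_\pm$, $a_\pm$ and $S_\pm$ be the largest and smallest values on $[0,t_1]$ of $z$, of $|a|$ and of the eigenvalues of $S$. We assume $S_-\ge0$; initially $S=3m_0^2$. Apply the triangle inequality in $L^2[0,t_1]$ to $\hat A\psi=a\hat f\psi+E\psi$, and use Eqs. (C.3), (C.5) and (C.7). This proves Eq. (5) with

$$
\kappa_-=z_-\left[S_-+\max(a_--\delta_A,0)^2\right],\qquad
\kappa_+=z_+\,{\rm e}^x\left[S_++(a_++\delta_A)^2\right]. \tag{C.8}
$$

As $t_1\max\|f\|^2\to0$, both $x$ and $\delta_A$ vanish. By continuous dependence on the initial data, $z$, $S$ and $a$ tend to their flavor-independent values at $f=0$, uniformly in the texture. If the gauge and top-quark running is also neglected, both constants reduce to $3m_0^2+a_0^2$.
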